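# The Eilenberg–Moore theorem over classifying spaces of compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shamir identified the target of the Eilenberg–Moore spectral sequence over the classifying space of a finite nilpotent group, with coefficients in a commutative ring spectrum of characteristic $p$. We determine exactly when his formula holds, for every compact Lie group and every complex orientable associative ring spectrum. The main new cases are groups with torsion at chromatic heights $n\ge3$. For example, at the prime $2$ the Eilenberg–Moore theorem for $K(n)$ holds over $BSO(m)$ if and only if $m\le 2^{n+1}-2$. It holds over $BE_8$ if and only if $n\ne2,4$.

## 1. Results

Ring spectra are associative ($E_1$). A ring spectrum $k$ is *complex orientable* if its unit extends to a map of spectra $MU\to k$. Write $k[X]=k\otimes\Sigma^\infty_+X$ and $k^X=C^*(X;k)$.

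Let $G$ be a compact Lie group. A fibre sequence $F\to E\to BG$ has an Eilenberg–Moore map
$$k^E\otimes_{k^{BG}}k\longrightarrow k^F .$$
Its source is the abutment of the Eilenberg–Moore spectral sequence, whose $E^2$-term is $\operatorname{Tor}^{k^*BG}(k^*E,k^*)$. We say that **$\mathrm{EM}(G,k)$ holds** if this map is an equivalence for every such fibre sequence.

The *prime fields* are $H\mathbb Q$ and the Morava K-theories $K(p,n)$ for $1\le n\le\infty$, where $K(p,\infty)=H\mathbb F_p$. The *support* of $k$ is the set of prime fields $K$ with $K\otimes k\ne0$.

**Definition.** $G$ is *good for $H\mathbb Q$* if it is connected. It is *good for $K(p,n)$* if $\pi_0G$ is a $p$-group and none of the following occurs.

- **(a)** $n=1$ and $\pi_1G$ has $p$-torsion.
- **(b)** $n=2$ and $\operatorname{Lie}G$ has a simple factor whose simply connected group has $p$-torsion in its homology. These factors are:
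  - for $p=2$: $\mathfrak{so}(m)$ with $m\ge7$, and all five exceptional algebras;
  - for $p=3$: $\mathfrak f_4,\mathfrak e_6,\mathfrak e_7,\mathfrak e_8$;
  - for $p=5$: $\mathfrak e_8$.
- **(c)** $p=2$, $3\le n<\infty$, and $\operatorname{Lie}G$ has a factor $\mathfrak{so}(m)$ with $m\ge2^{n+1}-1$.
- **(d)** $p=2$, $n=4$, and $\operatorname{Lie}G$ has a factor $\mathfrak e_8$.

**Theorem A.** *Let $G$ be a compact Lie group and $k$ a complex orientable ring spectrum. Then $\mathrm{EM}(G,k)$ holds if and only if $G$ is good for every prime field in the support of $k$.*

**Theorem B.** *For a prime field $K$ the following are equivalent:*

1. *$G$ is good for $K$;*
2. *$\mathrm{EM}(G,K)$ holds;*
3. *the augmentation ideal $I(G)$ of the Pontryagin ring $K_*(G)$ is nilpotent.*

**Corollary C.** *Let $k$ be complex orientable, and let $H\subset G$ be a finite normal subgroup whose order is invertible in $\pi_0k$. The natural map*
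$$k^E\otimes_{k^{BG}}k\to k^{F_{hH}}$$
*is an equivalence for all $F\to E\to BG$ if and only if $G/H$ is good for every prime field in the support of $k$.*

Shamir's main theorem [Sh, Theorem 5.1] is the "if" direction of Corollary C in a special case. There $G=P\times H$ is finite nilpotent with Sylow $p$-subgroup $P$, and $k$ is commutative with $p=0$ in $\pi_0k$. Such a $k$ is a sum of shifts of $H\mathbb F_p$ [BMMS, III.4.1], so it is complex orientable.

**Corollary D.** *Let $G$ be connected. Then $\mathrm{EM}(G,MU)$ holds if and only if $H_*(G;\mathbb Z)$ is torsion-free. If $k$ is $BP$ or a Lubin–Tate theory of height at least $2$, then $\mathrm{EM}(G,k)$ holds if and only if $H_*(G;\mathbb Z)$ has no $p$-torsion.*

Pol and Williamson [PW, Question 6.7] ask whether the Borel $G$-spectrum of a complex orientable commutative ring $k$ generates its module category whenever $G$ is connected. Generation implies condition (2) of Proposition 2.3 below. So the answer is no, even for simply connected groups: take $G=G_2$ and $k=MU$.

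### Previous results and what is new

Besides Shamir's theorem, the following positive results were known.

- For ordinary cohomology there are the theorems of Eilenberg–Moore and Dwyer [Dw].
- Kriz [Kr] treated $K(n)$ over $BC_p$. Bauer [Ba], Hopkins–Lurie [HL] and Barthel–Carmeli–Schlank–Yanovski [BCSY] extended this to $\pi$-finite bases with $\pi_1$ a $p$-group and $\pi_{n+1}$ of order prime to $p$.
- Jeanneret–Osse [JO] and Mathew–Naumann–Noel [MNN] treated classifying spaces with polynomial cohomology. Carter [Ca] gave a criterion that assumes collapse of the ordinary spectral sequence and finiteness conditions.
- For K-theory, the work of Hodgkin, Snaith and McLeod covers connected groups with torsion-free $\pi_1$; see [Ho, MNN].

To my knowledge, the positive results here for spin and exceptional groups at their torsion primes and heights $3\le n<\infty$ are new (Propositions 4.2, 5.3 and 6.2). So is the resulting classification.

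The obstructions are non-nilpotent elements of $I(G)$. Such elements appear in work of Rao [Ra] and Yagita [Ya], and Nishimoto [Ni] computed the Hopf algebra for $E_8$ at $p=2$, $n\ge4$. I claim no novelty for their existence, but I include proofs. The bound $2^{n+1}-2$ and the special role of $n=4$ for $E_8$ have analogues for Morava motives [GLPS, SS].

## 2. Reduction to prime fields

We work with local systems of spectra. We write $\operatorname{thick}(Y)$ and $\operatorname{Loc}(Y)$ for the thick and localizing subcategories generated by $Y$. A ring spectrum also denotes its constant local system.

Let $M$ be a local system on $B$ and let $X\to B$ be a map. Call $M$ *acyclic on $X$* if $\operatorname{colim}_XM=0$. Call a connected space $B$ *$k$-unipotent* if every local system of left $k$-modules that is acyclic on $B$ is zero.

**Lemma 2.1.** *Let $F\to E\to B$ be a fibre sequence with $B$ connected, and let $M$ be a local system of $k$-modules on $E$.*

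1. *If $M$ is acyclic on $F$, it is acyclic on $E$.*
2. *If $B$ is $k$-unipotent, the converse holds.*
3. *If $F$ and $B$ are $k$-unipotent, so is $E$.*
4. *Suppose $B$ is $k$-unipotent and $E\neq\emptyset$. A local system of $k$-modules on $B$ that is acyclic on $E$ is zero.*

*Proof.* The left Kan extension of $M$ to $B$ has fibre $\operatorname{colim}_FM$ and colimit $\operatorname{colim}_EM$. This gives (1) and (2), and (2) gives (3). In (4), the system is acyclic on $F$ by (2). It is constant on $F$, so its fibre is a retract of its colimit over $F$. ∎

Fix an embedding $G\subset U(N)$.

**Lemma 2.2.** *Let $k$ be complex orientable. Then $k[U(N)]\in\operatorname{thick}(k)$ in local systems of right $k$-modules on $BG$. Consequently a local system of left $k$-modules that is acyclic on $BG$ is acyclic on $U(N)/G$.*

*Proof.* Each map $U(N)/U(j)\to U(N)/U(j+1)$ is the sphere bundle of an equivariant complex vector bundle. By the Thom isomorphism, $k[U(N)/U(j)]$ is the fibre of a map between shifts of $k[U(N)/U(j+1)]$. The first claim follows by descending induction on $j$. For the second, use
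$$\operatorname{colim}_{U(N)/G}M=\operatorname{colim}_{BG}\,k[U(N)]\otimes_kM. \qquad ∎$$

Taking $G=U(N)$ shows that $BU(N)$ is $k$-unipotent. By Lemma 2.1(3), so is the classifying space of a torus.

The next proposition is a version of the proxy-smallness argument of [DGI]; see also [MNN].

**Proposition 2.3.** *For complex orientable $k$ the following are equivalent, where (2) and (3) refer to local systems of right $k$-modules on $BG$:*

1. *$\mathrm{EM}(G,k)$ holds;*
2. *$k[G]\in\operatorname{Loc}(k)$;*
3. *$k[G]\in\operatorname{thick}(k)$;*
4. *$BG$ is $k$-unipotent.*

*In (1) it suffices to test the fibration $G\to *\to BG$.*

*Proof.* The Eilenberg–Moore map underlies the evaluation map of local systems
$$\operatorname{Hom}(k,k^F)\otimes_{\operatorname{End}(k)}k\to k^F .$$

(1)⇒(2). The source of this map lies in $\operatorname{Loc}(k)$. Take $F=G$. Atiyah duality and an invariant framing give $k^G\simeq\Sigma^{-\dim G}k[G]$.

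(2)⇒(4). If $M$ is acyclic, then $\operatorname{colim}_{BG}(-\otimes_kM)$ vanishes on $\operatorname{Loc}(k)$. Its value on $k[G]$ is the fibre of $M$.

(4)⇒(3). The right $k[G]$-module $P=k[U(N)]$ is compact, because $U(N)$ is a finite free $G$-complex. Its dual satisfies
$$\operatorname{Hom}_{k[G]}(P^*,M)=P\otimes_{k[G]}M=\operatorname{colim}_{U(N)/G}M.$$
If this vanishes, then $M$ is acyclic on $BG$, by Lemma 2.1(1) for $U(N)/G\to BG\to BU(N)$. Hence $M=0$. Thus $P^*$ is a compact generator, and $k[G]\in\operatorname{thick}(P^*)$. Dualizing gives $k[G]\in\operatorname{thick}(P)\subset\operatorname{thick}(k)$.

(3)⇒(1). The composition map
$$\operatorname{Hom}(k,k^F)\otimes_{\operatorname{End}(k)}\operatorname{Hom}(Y,k)\to\operatorname{Hom}(Y,k^F)$$
is an equivalence for $Y=k$, and hence for $Y=k[G]$. ∎

**Proposition 2.4.** *For complex orientable $k$, the space $BG$ is $k$-unipotent if and only if it is $K$-unipotent for every $K$ in the support of $k$.*

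*Proof.* Let $\mathcal L$ be the localizing subcategory of spectra with $G$-action generated by the sphere with trivial action. For any ring spectrum $A$, an $A$-module $Y$ with $G$-action lies in $\operatorname{Loc}(A)$ if and only if its underlying object lies in $\mathcal L$. One direction is clear. The other follows from the bar resolution of $Y$ by the modules $Y\otimes A^{\otimes(j+1)}$. (Compare Shamir's independence of base lemma.)

Over $BU(N)$, the free module $MU[U(N)]$ builds $MU$. Restricting to $BG$ and using Lemma 2.2 gives $\operatorname{Loc}(MU[U(N)])=\operatorname{Loc}(MU)$.

Let $MU[G]\to L$ be the localization that kills the compact module $MU[U(N)]$. Since $L\simeq\operatorname{End}_{MU[G]}(L)$, it is a ring spectrum. For any spectrum $X$, the map $X\otimes MU[G]\to X\otimes L$ has fibre in $\operatorname{Loc}(MU)$. By compactness, its target is right orthogonal to $\operatorname{Loc}(MU)$. Hence $X\otimes MU[G]\in\mathcal L$ if and only if $X\otimes L=0$.

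A complex orientable $k$ is a retract of $k\otimes MU$. Therefore
$$BG\text{ is }k\text{-unipotent}\iff k[G]\in\mathcal L\iff k\otimes MU[G]\in\mathcal L\iff k\otimes L=0 .$$
By the nilpotence theorem [HS], the ring spectrum $k\otimes L$ vanishes if and only if $K\otimes k\otimes L=0$ for all prime fields $K$. By the Künneth theorem, this means that $K\otimes L=0$ for all $K$ in the support of $k$. Now apply the displayed equivalences to each such $K$. ∎

## 3. Tools at finite height

In §§3–6, $K=K(p,n)$ with $1\le n<\infty$. Put $d=p^n-1$ and $v=v_n\in K_{2d}$. We regard $K$, with its standard orientation, as an associative $MU$-algebra [An]. For an $MU$-module $Y$ put $K_*Y=\pi_*(K\otimes_{MU}Y)$.

**Canonical lifts.** Let $X$ be connected and $j\le2d$. The cofibre sequence $\Sigma^{2d}k(n)\to k(n)\to H\mathbb F_p$ for connective Morava K-theory gives $\widetilde{k(n)}_j(X)\cong\widetilde H_j(X;\mathbb F_p)$. So every $y\in\widetilde H_j(X;\mathbb F_p)$ has a natural lift $\hat y\in\widetilde K_j(X)$. In this range of degrees, lifting respects Pontryagin products.

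**Eilenberg–Mac Lane spaces.** We use the following result of [HL, §5.4]; see also [BCSY, Theorem B].

> **(HL)** If $\pi$ is a finite abelian group, $j\ge2$ and $j\ne n+1$, then $K(\pi,j)$ is $K$-unipotent.

The cited theorem says that the limit over $K(\pi,j)$ is an equivalence from $K(n)$-local local systems to modules over the cochain algebra. In particular it detects zero objects. By ambidexterity [HL], it agrees with the colimit on local systems of $K$-modules.

**The class $\mathcal A(M)$.** Let $M$ be an acyclic local system of $K$-modules on $B$. Let $\mathcal A(M)$ be the class of local systems $Y$ of $MU$-modules for which $Y\otimes_{MU}M$ is acyclic. This class is localizing and contains $MU$. It is invariant under fibrewise $K_*$-isomorphisms, which we call *$K$-equivalences*.

For a graded self-map $t$ of $Y$, the fibre of $Y\to Y[t^{-1}]$ lies in $\operatorname{Loc}(Y/t)$. Hence
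$$Y/t\in\mathcal A(M)\ \text{ and }\ K_*Y[t^{-1}]=0\quad\Longrightarrow\quad Y\in\mathcal A(M).\tag{$*$}$$
Quotients by several elements always mean Koszul complexes.

**Lemma 3.1.** *Let $G$ be connected with maximal torus $T$. Let $B'\to BG$ be a map with $B'$ connected, and put $B'_T=B'\times_{BG}BT$. Let $M$ be a local system of $K$-modules on $BG$ that is acyclic on $B'$. Then $M=0$ under either of these hypotheses:*

1. *$MU[G/T]\in\mathcal A(M|_{B'})$;*
2. *$K^*(B'_T)\to K^*(G/T)$ is onto.*

*Hypothesis (2) holds if $MU^*(B'_T)\to H^*(G/T;\mathbb F_p)$ is onto.*

*Proof.* Hypothesis (1) says that $M$ is acyclic on $B'_T$. Apply Lemma 2.1(4) to $B'_T\to BT$.

Under (2), lifts of a basis of $K^*(G/T)$ identify $K[G/T]$ over $B'$ with a sum of shifts of $K$. So (1) holds. The last assertion holds because $G/T$ is a finite complex with only even cells. ∎

**Lemma 3.2.** *Let $B$ be simply connected and of finite type, with $H^*(B;\mathbb Z)=\mathbb Z[y_1,y_2,\dots]$ on generators of even degree. For any map $X\to B$ from a finite complex, the pullback of the free local system $MU[\Omega B]$ lies in $\operatorname{Loc}(MU)$.*

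*Proof.* Lift each $y_i$ to $MU^*(B)$. Form the local systems
$$C_s=\bigotimes_{i\le s}\operatorname{fib}\big(y_i:MU\to\Sigma^{|y_i|}MU\big),\qquad C=\lim_sC_s,$$
with tensor products over $MU$. The maps $C\to C_s$ are increasingly connected.

The homotopy of $H\mathbb Z\otimes_{MU}\operatorname{colim}_BC_s$ is the graded dual of $H^*(B)/(y_1,\dots,y_s)$. Hence $H\mathbb Z\otimes_{MU}\operatorname{colim}_BC=H\mathbb Z$.

The generator of $\pi_0$ of the fibre of $C$ defines a map $MU[\Omega B]\to C$. Its cofibre $D$ is connective and satisfies $H\mathbb Z\otimes_{MU}\operatorname{colim}_BD=0$. Since $B$ is simply connected, a lowest nonzero homotopy group of $D$ would survive both operations. So $D=0$.

On $X$, we have $y_i=0$ once $|y_i|>\dim X$. Thus, for large $s$, $C|_X$ is a product of shifts of $C_s|_X$, with the shifts tending to infinity. This product is also a sum, and $C_s\in\operatorname{thick}(MU)$. ∎

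We will use Wilson's theorem [Wi, RW1] in two forms.

- Each component of $\Omega^\infty\Sigma^{2a}MU$, for $a\in\mathbb Z$, has torsion-free cohomology concentrated in even degrees.
- For $a>0$, the Pontryagin ring $H_*(\Omega^\infty\Sigma^{2a}BP;\mathbb F_p)$ is polynomial.

**Lemma 3.3.** *Let $P\xrightarrow{\eta}R\xrightarrow{\varepsilon}P'$ be maps of local systems of $MU$-modules on a connected space $B$. Assume that:*

- *$P$ and $P'$ are finite sums of even shifts of the constant system $MU$;*
- *the fibre of $R$ is a finite free $MU$-module;*
- *on the fibre, $0\to K_*P\to K_*R\to K_*P'\to0$ is exact.*

*Then $R\in\mathcal A(M)$ for every acyclic local system $M$ of $K$-modules on $B$.*

The composite $\varepsilon\eta$ is not assumed to be null over $B$.

*Proof.* First, every $\kappa\in MU^{2a}(B)$ acts null-homotopically on the local system $MU/\kappa$. It suffices to treat the universal class on a component $\Omega$ of $\Omega^\infty\Sigma^{2a}MU$, and to work with modules over $A=MU^\Omega$.

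By Wilson's theorem, $H^*(\Omega;\mathbb Z)$ embeds in the polynomial ring $H^*(\Omega;\mathbb Q)$. The Atiyah–Hirzebruch filtration then shows that $\pi_*A$ is an even integral domain. The universal class is nonzero, so $A/\kappa$ has even homotopy. The self-map $\kappa$ of $A/\kappa$ vanishes on the bottom cell. It therefore factors through an odd-degree element of $\pi_*(A/\kappa)$, and so is null.

Now $\varepsilon\eta$ is a finite matrix of classes $\kappa_{ij}\in MU^{\rm even}(B)$. Put $C=\bigotimes_{i,j}MU/\kappa_{ij}$, with tensor products over $MU$. Then $\varepsilon\eta\otimes C$ is null. A null-homotopy gives a map
$$\operatorname{cofib}(\eta\otimes C)\to P'\otimes C.$$
This is a $K$-equivalence, because the given exact sequence stays exact after tensoring over $K_*$ with $K_*C$. Since $C\in\operatorname{thick}(MU)$, we get $R\otimes C\in\mathcal A(M)$.

On the fibre, each $\kappa_{ij}$ maps to zero in $K_*$. So $(*)$ removes the factors $MU/\kappa_{ij}$ one at a time. ∎

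## 4. Orthogonal groups

In this section $p=2$ and $n\ge2$, so $d=2^n-1$ is odd. Let $W=SO/U$. Bott periodicity gives fibre sequences of infinite loop spaces
$$BU\to BSO\to BW,\qquad BSp\to BU\to W\to W':=B(BSp).$$
We use two classical facts [MT]. The map $H_*(SO;\mathbb F_2)\to H_*(W;\mathbb F_2)$ is onto. The maps $SO(m)\to SO$ and $Spin(m)\to Spin$ are $(m-1)$-connected.

Write $MU_*(BU)=MU_*[b_1,b_2,\dots]$ and $b(t)=1+\sum b_it^i$. Let $r_i\in MU_{4i}(BU)$ be the images of the standard polynomial generators of $MU_*(BSp)$. The tautological quaternionic line bundle restricts on $\mathbb CP^\infty$ to the sum of a complex line bundle and its conjugate. With $\bar t=[-1](t)$, this gives
$$b(t)b(\bar t)=1+\sum_{i\ge1}r_i\,(t\bar t)^i .$$
Also
$$MU[W]=MU[BU]\otimes_{MU[BSp]}MU=MU[BU]/(r_1,r_2,\dots).$$
In mod $2$ homology $r_i=b_i^2$, so $H_*(W;\mathbb F_2)=\mathbb F_2[b_i]/(b_i^2)$.

Let $J$ be the set of even integers greater than $d$.

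**Lemma 4.1.**

1. *$K_*(BU)$ is polynomial on the elements $b_1,\dots,b_d$, $b_j\ (j\in J)$ and $r_i\ (i>d)$. All of them have augmentation zero.*
2. *The ring $A=K_*[b_1,\dots,b_{d-1}]/(r_1,\dots,r_{d-1})$ has dimension $2^{d-1}$ over $K_*$, and $b_1,\dots,b_{d-1}$ are nilpotent in it.*
3. *$K_*(W)\cong(A\times A)[b_j:j\in J]$ as an $A$-algebra. The element $b_d$ is nilpotent in the first factor, and $b_d+v$ is nilpotent in the second.*

*Proof.* Over $\mathbb F_2[v]$ we have $\bar t\equiv t+vt^{d+1}\pmod{v^2}$. So modulo $v^2$,
$$b(t)^2+vt^{d+1}b(t)b'(t)\equiv1+\sum_i r_it^{2i}(1+ivt^d).$$
Since $d$ is odd, the coefficient of $t^{2i}$ gives
$$r_i\equiv b_i^2+v\sum_{a+c=2i-d}c\,b_ab_c\pmod{v^2},\qquad b_0=1.$$
For degree reasons, the terms of $r_i$ divisible by $v^2$ involve only $b_j$ with $j\le2i-2d$. Hence $r_i=b_i^2$ if $2i<d$, and
$$r_i=b_i^2+vb_{2i-d}+f_i(b_1,\dots,b_{2i-d-1})\qquad(2i>d).$$
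Here $f_i$ has no constant term, because $r_i$ has augmentation zero.

- For $i>d$, $r_i$ is $vb_{2i-d}$ plus a polynomial in earlier variables. The indices $2i-d$ run through the odd integers greater than $d$. This proves (1).
- For $i<d$, $r_i$ is $b_i^2$ plus a polynomial in $b_1,\dots,b_{i-1}$ with no constant term. This proves (2).
- Finally $r_d=b_d^2+vb_d+f_d$ with $f_d$ nilpotent in $A$. By Hensel's lemma, $A[b_d]/(r_d)\cong A\times A$ as described.

These formulas also show that the $r_i$ form a regular sequence. So $K_*(W)=K_*(BU)/(r_i)$, which proves (3). ∎

**Proposition 4.2.** *$BSO(m)$ is $K$-unipotent for $m\le2d=2^{n+1}-2$.*

*Proof.* First let $G=SO(2d)$, and let $M$ be acyclic on $BG$. We view $MU[W]$-modules as local systems on $BW$ and pull them back to $BG$.

*Step 1: $MU[W']\in\mathcal A(M)$.* The ring $H_*(BSp;\mathbb Z)$ is polynomial on even generators. By the bar spectral sequences, $H_*(W';\mathbb Z)$ is exterior on odd generators, and $H^*(BW';\mathbb Z)$ is polynomial on even generators.

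By Lemma 2.2, $M$ is acyclic on the finite complex $X=U(N)/G$. Apply Lemma 3.2 to $X\to BG\to BW'$. It shows that $MU[W']\otimes_{MU}M$ is acyclic on $X$. By Lemma 2.1(1), it is acyclic on $BG$.

*Step 2: a module of finite $K$-rank.* We have $MU[W']=MU[W]\otimes_{MU[BU]}MU$. The Koszul complex of $MU[BU]$ on the elements in Lemma 4.1(1) maps to $MU$ by a $K$-equivalence. Hence
$$MU[W]/(b_1,\dots,b_d;\ b_j,\ j\in J;\ r_i,\ i>d)\in\mathcal A(M).$$
The $r_i$ vanish in $MU_*(W)$, so omitting them gives a retract of this module.

Lift $v$ to $\tilde v\in MU_{2d}$ and put
$$Y=\big(MU[W]/(b_j:j\in J)\big)\big[(b_d+\tilde v)^{-1}\big].$$
Since $\mathcal A(M)$ is localizing, $Y/(b_1,\dots,b_d)\in\mathcal A(M)$. By Lemma 4.1(3), $K_*Y=A$, and $b_1,\dots,b_d$ act nilpotently on it. Applying $(*)$ repeatedly gives $Y\in\mathcal A(M)$.

*Step 3: identifying $Y$.* Consider the $G$-equivariant composite
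$$MU[G/U(d)]\to MU[W]\to Y .$$
The map $H_j(G;\mathbb F_2)\to H_j(W;\mathbb F_2)$ is onto for $j<2d$. By canonical lifts, the image of the ring map $K_*(G)\to K_*(W)$ contains $b_1,\dots,b_{d-1}$. So $K_*(G)\to A$ is onto.

This map factors through $K_*(G/U(d))$. That module has dimension $2^{d-1}$, since $G/U(d)$ has $2^{d-1}$ cells, all even. The composite is therefore a $K$-equivalence.

Thus $MU[G/U(d)]\in\mathcal A(M)$, which says that $M$ is acyclic on $BU(d)$. Hence $M=0$.

*Step 4: smaller $m$.* By Proposition 2.3, every local system of right $K$-modules on $BSO(2d)$ lies in $\operatorname{Loc}(K)$. Apply this to $K\otimes S^{\mathbb R^{2d}}$ and restrict to $SO(j)$, where $2\le j\le2d$. It follows that $K[S^{j-1}]\in\operatorname{Loc}(K)$ over $BSO(j)$. So a system acyclic on $BSO(j)$ is acyclic on $BSO(j-1)$. Continue down to the trivial group. ∎

**Proposition 4.3.** *If $m\ge2d+1$, then $I(Spin(m))$ is not nilpotent.*

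*Proof.* In mod $2$ homology, $H_*(Spin)\to H_*(SO)\to H_*(\mathbb RP^\infty)$ is a short exact sequence of Hopf algebras. The last algebra has indecomposables only in degrees that are powers of $2$, and $2d$ is not such a degree. So $H_{2d}(Spin)$ surjects onto the indecomposables of $H_*(W)$ in degree $2d$.

Since $m-1\ge2d$, some $y\in H_{2d}(Spin(m))$ maps to $b_d+f(b_1,\dots,b_{d-1})$, where $f$ has no constant term. The lift $\hat y$ maps to the same expression in $K_*(W)$. That element is a unit in the second factor of Lemma 4.1(3). ∎

## 5. Exceptional groups, and the obstructions at heights 1 and 2

Let $G$ be simple and simply connected, with maximal torus $T$ and projection $\rho:G\to G/T$. Let $q:BG\to K(\mathbb Z,4)$ be a generator, and let $x_3\in H^3(G;\mathbb F_p)$ be the class of $\Omega q$. Put
$$\widetilde B=\operatorname{fib}(q),\qquad\widetilde G=\Omega\widetilde B,\qquad\widetilde B_T=\widetilde B\times_{BG}BT .$$

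**Lemma 5.1.** *Let $n\ge3$. A local system $M$ of $K$-modules that is acyclic on $BG$ is acyclic on $\widetilde B$.*

*Proof.* By Lemma 2.2, $M$ is acyclic on $X=U(N)/G$. The second Chern class of $G\subset U(N)$ is a nonzero multiple of $q$, and it vanishes on $X$. So $q|_X$ is the Bockstein of a class $u:X\to K(\mathbb Z/e,3)$ for some $e$.

By (HL) and Lemma 2.1(2), $M$ is acyclic on $\operatorname{fib}(u)$. Put $\widetilde X=X\times_{BG}\widetilde B$. Now apply Lemma 2.1(1) to the two fibre sequences
$$\operatorname{fib}(u)\to\widetilde X\to K(\mathbb Z,3),\qquad\widetilde X\to\widetilde B\to BU(N).\qquad ∎$$

**Lemma 5.2.** *Let $\theta$ be a mod $p$ Steenrod operation of odd degree, and let $\iota$ be the fundamental class of $K(\mathbb Z,3)$.*

1. *$\theta\iota$ lifts to $MU^*(K(\mathbb Z,3))$.*
2. *Some class of $MU^*(\widetilde B_T)$, pulled back along $G\to G/T\to\widetilde B_T$, reduces to $\theta x_3$.*

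*Proof.* Consider the fibration $K(\mathbb Z,3)\to BU\langle6\rangle\to BSU$. The class $\theta\iota$ transgresses to $\pm\theta c_2$, which is zero because its degree is odd. So $\theta\iota$ extends over $BU\langle6\rangle$. This space has torsion-free homology in even degrees [AHS], so the extension lifts to $MU$-cohomology. This proves (1).

For line bundles $\lambda,\lambda'$ on $BT$, the virtual bundle $(\lambda-1)(\lambda'-1)$ has $c_1=0$ and $c_2=-c_1(\lambda)c_1(\lambda')$. Since $c_2$ is additive on $SU$-bundles, $q|_{BT}$ is $c_2$ of a map $BT\to BSU$. This gives a map $\widetilde B_T\to BU\langle6\rangle$ of $K(\mathbb Z,3)$-fibrations.

The map $G\to\widetilde B_T$ factors through the fibre $K(\mathbb Z,3)$ by $\pm\Omega q$. So the class constructed on $BU\langle6\rangle$ proves (2). ∎

We need the following known computations for exceptional $G$ with $p$-torsion; see [Kac] and [DZ, Theorem 1, Lemma 2.1 and (3.7)].

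> **(F1)** The kernel of $\rho^*:H^*(G/T;\mathbb F_p)\to H^*(G;\mathbb F_p)$ is the ideal generated by $H^2$.
>
> **(F2)** The class $\beta P^1x_3$ is nonzero, where $P^i=Sq^{2i}$ if $p=2$. Unless $(G,p)=(E_8,2)$, the ring $\operatorname{im}\rho^*$ is generated by classes $\theta x_3$ with $\theta$ of odd degree. The operation $\beta P^1$ suffices, except that one adds $\beta P^2P^1$ and $\beta P^4P^2P^1$ for $(E_7,2)$, and $\beta P^3P^1$ for $(E_8,3)$.
>
> **(F3)** For $(E_8,2)$,
> $$\operatorname{im}\rho^*=\mathbb F_2[x_6,x_{10},x_{18},x_{30}]/(x_6^8,x_{10}^4,x_{18}^2,x_{30}^2).$$
> The ring $H^*(E_8;\mathbb F_2)$ is free over this subring on the square-free monomials in classes $x_3,x_5,x_9,x_{15},x_{17},x_{23},x_{27},x_{29}$. Moreover
> $$x_5=Sq^2x_3,\qquad x_9=Sq^4x_5,\qquad x_{17}=Sq^8x_9,$$
> $$x_6=Sq^1x_5=x_3^2,\qquad x_{10}=Sq^1x_9=x_5^2,\qquad x_{18}=Sq^1x_{17}=x_9^2.$$

**Proposition 5.3.** *Let $n\ge3$, let $G$ be exceptional with $p$-torsion, and assume $(G,p)\ne(E_8,2)$. Then $BG$ is $K$-unipotent.*

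*Proof.* The image of $MU^*(\widetilde B_T)\to H^*(G/T;\mathbb F_p)$ is a subring containing $H^2$. By Lemma 5.2 and (F2), it maps onto $\operatorname{im}\rho^*$. By (F1) and induction on degree, it is the whole ring. Apply Lemmas 5.1 and 3.1. ∎

**Proposition 5.4.** *The ideal $I(G)$ is not nilpotent in either of these cases:*

1. *$n=1$, and $G$ is any connected compact Lie group with $p$-torsion in $\pi_1G$;*
2. *$n=2$, and $G$ is simple and simply connected with $p$-torsion in its homology.*

*Proof.* The ring $K_*(K(\mathbb Z,n+1))$ is a union of finite separable commutative $K_*$-algebras ([RW2], and [JW, Appendix] for $p=2$). So it has no nonzero nilpotent elements. It suffices to find a loop map $f:G\to K(\mathbb Z,n+1)$ that is nonzero on reduced $K$-homology.

In case (1), choose a summand $\mathbb Z/p^j$ of $\pi_1G$. Let $f$ be the loop map of $BG\to K(\mathbb Z/p^j,2)\to K(\mathbb Z,3)$, and let $w\in MU^2(\mathbb CP^\infty)$ be the orientation. The integral class underlying $f^*w$ generates a summand $\mathbb Z/p^j$ of $H^2(G;\mathbb Z)$. So it is nonzero mod $p$.

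In case (2), take $f=\Omega q$, and let $w$ be a lift of $\beta P^1\iota$ from Lemma 5.2. Then $f^*w$ is nonzero mod $p$. For exceptional groups this is (F2). For $Spin(m)$ with $m\ge7$ it is the classical fact that $x_3^2\ne0$ [MT].

In both cases $|w|\le2d$. Choose a mod $p$ homology class $y$ that pairs to $1$ with $f^*w$. Then $\langle w,f_*\hat y\rangle=1$, so $f_*\hat y\ne0$. ∎

## 6. The group $E_8$ at the prime 2

Let $G=E_8$ and $p=2$. Let $R$ be the local system on $\widetilde B$ with fibre $MU^{G/T}$. The flag bundle has a fibrewise complex structure. This gives Poincaré duality $R\simeq\Sigma^{-240}MU[G/T]$ and an integration map $\int:R\to\Sigma^{-240}MU$.

Call a class in $MU^*(G/T)$ *global* if it extends over $\widetilde B_T$. Equivalently, it comes from a map from a shift of the constant system $MU$ to $R$. Call an operator on $MU^*(G/T)$ *global* if it comes from a graded self-map of $R$. Multiplication by a global class is a global operator. If $\alpha:\widetilde G\times G/T\to G/T$ is the action, then every global operator $D$ satisfies
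$$\alpha^*D=(1\otimes D)\alpha^*.$$

Put $V=H^*(G/T;\mathbb F_2)$ and write $\dim V=2h$. Let $S\subset V$ and $\mathcal E\subset\operatorname{End}(V)$ be the subalgebras obtained by reducing global classes and global operators. Choose $x\in MU^{30}(G/T)$ such that $\rho^*x$ reduces to $x_{30}$. Let $z$ be the pullback of $x$ to $\widetilde G$.

**Lemma 6.1.**

1. *Let $\operatorname{ev}$ denote restriction to the base point. There are global operators $D_1,\dots,D_{2h}$ such that the functionals $\operatorname{ev}D_i$ form a basis of the $MU_*$-dual of $MU^*(G/T)$.*
2. *There is a class $y\in H_{30}(\widetilde G;\mathbb F_2)$ with $\langle z,y\rangle=1$.*
3. *$V$ is free over $S$ on $1$ and $x$. The algebra $\mathcal E$ is the commutant of the operator $\Theta(s+s'x)=s'$.*

*Proof.* (1) Let $f:BT\to BG$ be the natural map. Then $R$ is pulled back from $f_*MU$. By adjunction, self-maps of $f_*MU$ correspond to maps $f^*f_*MU\to MU$ over $BT$. On fibres, this correspondence is $D\mapsto\operatorname{ev}D$. The Atiyah–Hirzebruch spectral sequence for maps $f^*f_*MU\to MU$ is concentrated in even degrees. So every functional on the fibre extends over $BT$.

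(2) The ring $H^*(K(\mathbb Z,3);\mathbb F_2)$ is polynomial on generators of degrees $3,5,9,17,33,\dots$. The first four map to $x_3,x_5,x_9,x_{17}$. By (F3), $H^*(G;\mathbb F_2)$ is free over this ring through degree $32$, with $x_{30}$ among the basis elements.

Consider the classical Eilenberg–Moore spectral sequence of $\widetilde G\to G\to K(\mathbb Z,3)$. Its higher Tor groups lie in total degrees at least $32$. So $x_{30}$ is not hit by a differential, and it is nonzero on $\widetilde G$.

(3) The subalgebra $S$ contains $H^2$. By Lemma 5.2 it contains lifts of $x_6,x_{10},x_{18}$. So (F1), (F3) and the graded Nakayama lemma give $V=S+Sx$.

Define $\Theta(a)=\alpha^*(a)/y$ by the slant product. This operator commutes with $\mathcal E$, and satisfies $\Theta(1)=0$ and $\Theta(x)=1$. Hence $\Theta(s+s'x)=s'$. It follows that $1,x$ is an $S$-basis of $V$, and that $\dim S=h$.

Thus $V$ is free of rank $h$ over $\mathbb F_2[\Theta]/(\Theta^2)$, so the commutant of $\Theta$ has dimension $2h^2$.

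On the other hand, $\operatorname{End}(V)$ is a free module over the local ring $V$, acting by multiplication on values. By (1) and Nakayama's lemma, the $D_i$ are a basis. So $\mathcal E$ contains $\bigoplus_iSD_i$, which has dimension $2h^2$. Hence $\mathcal E$ is the whole commutant. ∎

Fix a homogeneous basis $s_1=1,\dots,s_h$ of $S$, ordered by degree. Then $s_hx$ is the top class of $V$, so $|s_h|=210$.

The next proof lifts idempotents, as in the motivic decompositions of [PSZ].

**Proposition 6.2.** *If $n=3$ or $n\ge5$, then $BE_8$ is $K$-unipotent.*

*Proof.* The hypothesis says that $d=2^n-1$ does not divide $15$. So $\mathbb F_2[v]$ vanishes in homotopical degree $30$.

Define operators on $V$ by $e_{ij}(s_lx^a)=\delta_{jl}s_ix^a$ for $a=0,1$. They commute with $\Theta$, so they lie in $\mathcal E$.

Put $V'=\mathbb F_2[v]\otimes_{MU_*}MU^*(G/T)$, and let $\mathcal E'$ be the image of the global operators in $\operatorname{End}(V')$. Reduction modulo $v$ maps $\mathcal E'$ onto $\mathcal E$. Its kernel in degree zero is nilpotent, since a degree-zero operator divisible by a large power of $v$ vanishes.

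Lift the $e_{ii}$ to orthogonal idempotents $e_i\in\mathcal E'$ of degree zero. Choose homogeneous lifts $a_i\in e_i\mathcal E'$ of $e_{i1}$ and $c_j\in\mathcal E'e_j$ of $e_{hj}$. Put
$$\eta_i=a_i(1)\in V',\qquad\varepsilon_j={\textstyle\int}\circ\,c_j:V'\to\mathbb F_2[v].$$

For $i\ne j$ we have $\varepsilon_j(\eta_i)=0$, because $c_ja_i=0$. The element $\varepsilon_i(\eta_i)$ has cohomological degree $210-240=-30$, so it vanishes too. We obtain a complex
$$0\to\mathbb F_2[v]^h\xrightarrow{\eta}V'\xrightarrow{\varepsilon}\mathbb F_2[v]^h\to0,$$
with suitable even shifts.

Modulo $v$ we have $\eta_i=s_i$, $\varepsilon_j(s_l)=0$ and $\varepsilon_j(s_lx)=\delta_{jl}$. So the complex is exact modulo $v$, and hence exact.

By construction, $\eta$ and $\varepsilon$ come from maps of local systems $P\to R\to P'$ on $\widetilde B$. These satisfy the hypotheses of Lemma 3.3.

Now let $M$ be acyclic on $BG$. It is acyclic on $\widetilde B$ by Lemma 5.1. So $R\in\mathcal A(M|_{\widetilde B})$ by Lemma 3.3. Poincaré duality and Lemma 3.1(1) give $M=0$. ∎

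The last case is a topological counterpart of the theorems of Rost and Vishik that relate binary motives to the elements $v_n$.

**Proposition 6.3.** *If $n=4$, then $I(E_8)$ is not nilpotent.*

*Proof.* Localize $MU$ at $2$. Lift the $s_i$ to global classes, so that the $s_i$ and $s_ix$ form a basis of $MU^*(G/T)$. The composite $\widetilde G\to G/T\to\widetilde B_T$ is null, so global classes pull back to constants on $\widetilde G$.

Hence the image of $MU^*(G/T)\to MU^*(\widetilde G)$ is spanned by $1$ and $z$. The same holds in mod $2$ cohomology. In particular
$$H_{60}(\widetilde G;\mathbb F_2)\to H_{60}(G/T;\mathbb F_2)\quad\text{is zero.}\tag{$**$}$$

*The coproduct of $z$.* Let $\xi_i$ be the basis of $MU^*(G/T)$ dual to the $\operatorname{ev}D_i$. Since $\alpha^*D_i=(1\otimes D_i)\alpha^*$, we have
$$\alpha^*x=\sum_i(D_ix)|_{\widetilde G}\otimes\xi_i .$$
Let $\mu$ be the multiplication of $\widetilde G$. Pulling back to $\widetilde G\times\widetilde G$ shows that $\mu^*z$ is a combination of $1$, $z\otimes1$, $1\otimes z$ and $z\otimes z$. Restricting to the two axes gives
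$$\mu^*z=z\otimes1+1\otimes z+\kappa\,z\otimes z\qquad\text{for some }\kappa\in\pi_{30}MU .$$

*The class $\kappa$ maps to $v_4$.* Pass to $BP$. Let $Z=\Omega^\infty\Sigma^{30}BP$, with bottom class $\gamma\in H_{30}(Z;\mathbb F_2)$. Let
$$\operatorname{hur}:\pi_{30}BP=\pi_{60}Z\to H_{60}(Z;\mathbb F_2)$$
be the Hurewicz map.

View $z$ as a map $\widetilde G\to Z$. Then $z_*y=\gamma$. Also $z\mu\simeq\phi\circ(z\times z)$, where $\phi:Z\times Z\to Z$ represents the operation $(a,b)\mapsto a+b+\kappa ab$.

On $S^{30}\times S^{30}$, the map $\phi$ is the sum of the two projections to the bottom cell and the composite $S^{30}\times S^{30}\to S^{60}\xrightarrow{\kappa}Z$. Therefore
$$z_*(y^2)=\phi_*(\gamma\otimes\gamma)=\gamma^2+\operatorname{hur}(\kappa).$$
The left side vanishes by $(**)$, since $z$ factors through $G/T$. By Wilson's theorem $\gamma^2\ne0$. Hence $\operatorname{hur}(\kappa)\ne0$.

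The map $\operatorname{hur}$ kills multiples of $2$. It also kills any product $aa'$ of elements of positive degree. Indeed, such a product factors as
$$S^{60}\xrightarrow{a'}\Omega^\infty\Sigma^jBP\xrightarrow{a}Z,\qquad j=60-|a'|\ge32 .$$
Since $60<2j$, the Hurewicz image of the first map is its stable Hurewicz image. The stable mod $2$ Hurewicz map of $BP$ vanishes in positive degrees.

So $\kappa\equiv v_4$ modulo $2$ and decomposables, and $\kappa$ maps to $v\in K_{30}$.

*Conclusion.* The class $1+\kappa z$ satisfies $\mu^*(1+\kappa z)=(1+\kappa z)\otimes(1+\kappa z)$. Pairing with it is therefore a ring map $\chi:K_*(\widetilde G)\to K_*$, and $\chi(\hat y)=v$.

Since $z$ is pulled back from $G$, the linear map $\chi$ factors through $K_*(G)$. So every power of $\hat y$ has nonzero image in $K_*(G)$. ∎

## 7. Proofs of the main results

### Proof of Theorem B

By Proposition 2.3, condition (2) says that $BG$ is $K$-unipotent.

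**(1)⇒(2).** First let $K=K(p,n)$ with $n\le\infty$, and let $M$ be acyclic on $BC_p$. By Lemma 2.2, $M$ is acyclic on the circle $U(1)/C_p$. So $1-g$ is invertible on $\pi_*M$, where $g$ generates $C_p$. But $(1-g)^p=0$ on this $\mathbb F_p$-vector space, so $M=0$.

By Lemma 2.1(3), the classifying space of every finite $p$-group is therefore $K$-unipotent. Using $BG^0\to BG\to B\pi_0G$, we may assume that $G$ is connected.

*The case $K=H\mathbb Q$ or $H\mathbb F_p$.* The Postnikov tower of the module $K[G]$ is finite, and its layers are finite sums of shifts of $K$. So $K[G]\in\operatorname{thick}(K)$.

*The case $n=1$.* The quotient of $G$ by its commutator subgroup $G'$ is a torus, so it suffices to treat $G'$. The group $\pi_1G'$ is the torsion subgroup of $\pi_1G$, and so has order prime to $p$. Passing to the universal cover therefore does not change the augmented ring $K[G']$.

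For a simply connected group, $KU^0(G/T)$ is spanned by homogeneous line bundles [Ho, Pi]. Since $K(1)$ is a retract of $KU/p$, the map $K^*(BT)\to K^*(G/T)$ is onto. Apply Lemma 3.1 with $B'=BG$.

*The case $2\le n<\infty$.* Write $G=\widehat G/\pi$. Here $\pi$ is finite and central, and $\widehat G$ is a product of a torus and simply connected simple groups $G_i$. Apply (HL) and Lemma 2.1(3) to $B\widehat G\to BG\to K(\pi,2)$. This reduces us to the $G_i$.

If $G_i$ has no $p$-torsion, then $H^*(BT;\mathbb F_p)\to H^*(G_i/T;\mathbb F_p)$ is onto by Borel's theorem [MT]. Lemma 3.1 applies.

Otherwise goodness forces $n\ge3$, and there are two possibilities.

- We have $p=2$ and $G_i=Spin(m)$ with $m\le2^{n+1}-2$. Use Proposition 4.2 and the fibration $BC_2\to BSpin(m)\to BSO(m)$.
- The group $G_i$ is exceptional and $(G_i,p,n)\ne(E_8,2,4)$. Use Proposition 5.3 or 6.2.

**(2)⇒(3).** The $K[G]$-modules whose homotopy is killed by a power of $I(G)$ form a thick subcategory containing $K$. By Proposition 2.3 it contains $K[G]$.

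**(3)⇒(1).** The group algebra $K_*[\pi_0G]$ is a quotient of $K_*(G)$, so its augmentation ideal is nilpotent. Hence $\pi_0G$ is a $p$-group, or is trivial if $K=H\mathbb Q$. It remains to exclude (a)–(d), so let $n$ be finite.

The ideal $I(G^0)\subset I(G)$ is nilpotent. So Proposition 5.4(1) excludes (a).

Nilpotence of $I$ passes to finite connected covers $\widehat G\to\widehat G/\pi$. It is enough to check two cases.

- If $|\pi|$ is prime to $p$, the two Pontryagin rings agree.
- If $\pi$ is a $p$-group, then $K[\pi]\in\operatorname{thick}(K)$ over $B\pi$, as shown above. Inducing up gives $K[\widehat G]\in\operatorname{thick}(K[\widehat G/\pi])$ in $K[\widehat G]$-modules. A power of $I(\widehat G)$ kills $K_*(\widehat G/\pi)$, so a power kills $K_*(\widehat G)$.

Thus $I(G_i)$ is nilpotent for the simply connected group $G_i$ of each simple factor of $\operatorname{Lie}G$. Propositions 5.4(2), 4.3 and 6.3 now exclude (b), (c) and (d) respectively. ∎

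### Proof of Theorem A

Combine Propositions 2.3 and 2.4 with Theorem B. ∎

### Proof of Corollary C

Since $|H|$ is invertible, $k^{BH}\simeq k$. Hence $k^{B(G/H)}\simeq k^{BG}$. The map in the statement is thus the Eilenberg–Moore map of the fibre sequence
$$F_{hH}\to E\to B(G/H).$$
So "if" follows from Theorem A.

For "only if", take $F=G$. This gives the fibration $G/H\to *\to B(G/H)$, which is the test case of Proposition 2.3. Then apply Theorem A. ∎

### Proof of Corollary D

A connected $G$ has no $p$-torsion in its homology if and only if $\pi_1G$ has none and the homology of each simply connected group $G_i$ has none. To see this, note that $H_1(G)=\pi_1G$. If this group has no $p$-torsion, then $G$ has a cover of degree prime to $p$ whose underlying space is a torus times $\prod G_i$.

So $G$ has no $p$-torsion exactly when it is good for both $K(p,1)$ and $K(p,2)$. In that case it is good for every $K(p,n)$.

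The support of $MU$ contains all prime fields. The support of $BP$, or of a Lubin–Tate theory of height at least $2$, contains $K(p,1)$ and $K(p,2)$ and involves no other prime. Apply Theorem A. ∎
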